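\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\let\eps\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\PP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ws}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{On the locality of $\Gamma$-closure without convexity\\ for plates and bulk composites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the effective energies of thin plates made of finitely many materials whose energy densities have $p$-growth and need not be convex. For $1<p<\infty$, a function is an effective density if and only if, at almost every point, it is a limit of periodically homogenized densities. The volume fractions are prescribed at every height of the plate, and no subsequence of the thicknesses is extracted. The same characterization holds for bulk composites, which settles the non-convex case left open by Babadjian and Barchiesi. For $p=1$ periodic composites are still dense, but the pointwise condition is no longer sufficient. In the bulk, and for plates with a stiffest constituent, the missing condition is exactly lower semicontinuity.
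\end{abstract}

\section{Introduction and main results}

We work in geometrically linear elasticity. A plate occupies $\omega\times hI$, where $\omega\subset\R^2$ is a bounded Lipschitz domain and $I=(-\frac12,\frac12)$. We stretch it to $\Omega=\omega\times I$, write $x=(y,x_3)$, and multiply the vertical displacement by $h$. The strain of a displacement $u=(u',u_3)$ then reads
\[
e_hu=\sym\nabla_h(u_1,u_2,u_3/h),\qquad \nabla_h=(\partial_1,\partial_2,h^{-1}\partial_3).
\]
Fix $1\le p<\infty$. The $N$ constituents have continuous energy densities $W_i:\R^{3\times3}_{\sym}\to\R$ with
\begin{equation}\label{growth}
\alpha|F|^p\le W_i(F)\le\beta(1+|F|^p),\qquad 0<\alpha\le\beta .
\end{equation}
After adding a constant, this includes multi-well energies. If $p=1$, we also assume throughout that
\begin{equation}\label{rec}
W_i(F)-W_i^\infty(F)=o(|F|)\quad\text{as }|F|\to\infty
\end{equation}
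for some positively $1$-homogeneous $W_i^\infty$. This is automatic for convex $W_i$.

Let $\Theta=\{\theta\in[0,1]^N:\sum_i\theta_i=1\}$. A \emph{mixture} is a measurable map $\chi$ with values in the vertices of $\Theta$, and its energy density is $W_\chi(x,F)=\sum_i\chi_i(x)W_i(F)$. As $h\to0$, limits of displacements of bounded energy are of \emph{Kirchhoff--Love} (KL) type, $u=(w-x_3\nabla v,v)$ with $w,v$ depending only on $y$. For these we put
\[
\E u=(\sym\nabla w,-\nabla^2v),\qquad\text{with values in }X=\R^{2\times2}_{\sym}\times\R^{2\times2}_{\sym}.
\]

\begin{definition}\label{def}
Let $h_n\to0$. A Carath\'eodory function $f:\omega\times X\to[0,\infty)$ is the \emph{limit energy density} of $(h_n,\chi_n)$ if, for every open $A\subset\omega$ and every KL displacement $u\in W^{1,p}(A\times I,\R^3)$,
\[
\Gamma(L^p)\text{-}\lim_{n\to\infty}\int_{A\times I}W_{\chi_n}(x,e_{h_n}u)\dd x=\int_Af(y,\E u)\dd y .
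\]
\end{definition}

Bukal and Vel\v ci\'c \cite[Theorem 1.1]{BV} obtained such a density for quadratic energies. We need the following extension.

\begin{theorem}\label{thm1}
Every sequence $(h_n,\chi_n)$ with $h_n\to0$ has a subsequence which possesses a limit energy density. Recovery sequences can be chosen equal to their limit near $\partial A\times I$.
\end{theorem}

Our main question is which functions $f$ arise in this way. For linear conductivity the answer is due to Lurie and Cherkaev, Tartar, and Dal Maso and Kohn (see \cite[Chapter 2]{All}): at almost every point, an effective tensor is a limit of periodically homogenized tensors with the same volume fractions. Raitums \cite{Rai} extended this \emph{locality property} to monotone operators. A variational version was conjectured in \cite[Conjecture 3.15]{FF}, and Babadjian and Barchiesi \cite{BB} proved it for convex energies with $p>1$. Without convexity they reduced the problem to spatially constant effective densities, but left open whether those are limits of periodic ones. The obstacle is that a non-convex periodic material can lower its energy by deforming over many cells at once \cite{Mul}. For plates, locality is proved in \cite[Theorem 1.2]{BV} for quadratic energies, along a subsequence of $(h_n)$, and with only the thickness average of the volume fractions prescribed. A localization principle for surface energies of spin systems is given in \cite{BK}.

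Let $Y=(0,1)^2$. For $M=(M_1,M_2)\in X$, let $\imath(M)$ be the matrix $M_1+x_3M_2$ bordered by a zero third row and column. For $\gamma>0$ and a mixture $\chi$ on $\R^2\times I$ that is $\Z^2$-periodic in $y$, define
\begin{equation}\label{cell}
f_{\gamma,\chi}(M)=\inf_{k\in\mathbb N}\ \inf\Big\{\frac1{k^2}\int_{kY\times I}W_\chi(x,\imath(M)+e_\gamma\psi)\dd x:\ \psi\in W^{1,p}\big((\R^2/k\Z^2)\times I,\R^3\big)\Big\}.
\end{equation}
The \emph{profile} of $\chi$ is the function $x_3\mapsto\int_Y\chi(y,x_3)\dd y$. For $\nu\in L^\infty(I,\Theta)$, let $\PP_\nu$ be the set of pointwise limits of sequences $f_{\gamma_k,\chi_k}$ in which every $\chi_k$ has profile $\nu$. Let $\PP^*_\nu\supset\PP_\nu$ be the set obtained when the profiles are only required to converge weakly* to $\nu$.

\begin{theorem}\label{thm2}
Let $1<p<\infty$, $h_n\to0$, $\mu\in L^\infty(\Omega,\Theta)$, and let $f$ be a Carath\'eodory function. The following statements are equivalent:
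\begin{enumerate}[(i)]
\item there are mixtures $\chi_n\ws\mu$ such that the whole sequence $(h_n,\chi_n)$ has limit energy density $f$;
\item $f(y,\cdot)\in\PP_{\mu(y,\cdot)}$ for a.e.\ $y\in\omega$.
\end{enumerate}
Moreover, $\PP_\nu=\PP_\nu^*$ for every $\nu$.
\end{theorem}

At the endpoint $p=1$, sets of vanishing volume can carry all of the strain, and the statement has to change.

\begin{theorem}\label{thm3}
Let $p=1$ and let $h_n,\mu,f$ be as above. Consider the conditions
\begin{itemize}
\item[(ii*)] $f(y,\cdot)\in\PP^*_{\mu(y,\cdot)}$ for a.e.\ $y\in\omega$;
\item[(iii)] $u\mapsto\int_\omega f(y,\E u)\dd y$ is $L^1$-lower semicontinuous on the KL displacements in $W^{1,1}(\Omega,\R^3)$.
\end{itemize}
\begin{enumerate}[(a)]
\item Statement (i) of Theorem \ref{thm2} implies (ii*) and (iii).
\item The converse holds if $f$ and $\mu$ do not depend on $y$, and also if $W_i\le W_N$ for all $i$.
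\item Even for convex constituents, (ii) does not imply (i), and (i) does not imply (ii).
\end{enumerate}
\end{theorem}

For bulk composites, let $\omega\subset\R^d$ with $d\ge2$, and let $W_i:\R^{m\times d}\to\R$ be continuous and satisfy \eqref{growth}, as well as \eqref{rec} if $p=1$. The energy is $\int_AW_\chi(y,\nabla u)\dd y$. Definition \ref{def} and formula \eqref{cell} are read without $x_3$, $h$ and $\gamma$, with $\nabla$ in place of $e_h$ and $\E$, and with averages over $k(0,1)^d$. A profile is then a vector in $\Theta$.

\begin{theorem}\label{thm4}
Let $\mu\in L^\infty(\omega,\Theta)$. A Carath\'eodory function $f$ is the limit energy density of a sequence of bulk mixtures $\chi_n\ws\mu$ if and only if
\begin{enumerate}[(a)]
\item for $1<p<\infty$: $f(y,\cdot)\in\PP_{\mu(y)}$ for a.e.\ $y$;
\item for $p=1$: $f(y,\cdot)\in\PP^*_{\mu(y)}$ for a.e.\ $y$, and $\int_\omega f(y,\nabla u)\dd y$ is $L^1$-lower semicontinuous on $W^{1,1}(\omega,\R^m)$.
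\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm2} contains \cite[Theorem 1.2]{BV}. Indeed, the pairs $(g,\nu)$ with $g\in\PP_\nu^*$ form a compact metrizable set. On it the continuous map $(g,\nu)\mapsto(g,\int_I\nu)$ has a Borel right inverse. So if only $\int_I\mu\dd x_3$ is prescribed, a profile can be selected measurably.
\end{remark}

\begin{remark}
We do not know whether Theorem \ref{thm3}(b) holds without either of its two additional assumptions. Voids are excluded by \eqref{growth}, as they are in the locality theorems of \cite{BB,BV}.
\end{remark}

The scheme of blow-up, periodic repetition and diagonalization is that of \cite{BB,BV}. We recover densities from Dirichlet minima as in \cite{DM,BFM}, and use the blow-up method of \cite{FM}. The main new step is Proposition \ref{key}, which controls all the periods $k$ in \eqref{cell} at once. Its proof records the behaviour of a competitor in each cell by a measure on a function space, a device familiar from \cite{AM,BSS}. For $p=1$ a straight seam between cells could be a cheap line of slip. We therefore cut the cells along a fractal set on which no strain can concentrate (Lemma \ref{skeleton}). That lemma rests on an elementary form of the wave cone restriction on singular measures, cf.\ \cite{DPR}.

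Section \ref{s2} sets up the framework. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s3} and \ref{s4}, and Theorems \ref{thm3} and \ref{thm4} in Section \ref{s5}. The equi-integrability results we use are stated in the Appendix.

\section{General framework}\label{s2}

\subsection{Notation}
A \emph{square} is an open axis-parallel square with rational vertices. We write $\|\cdot\|_A$ for the norm of $L^p(A\times I)$, and $V_0(A)$ for the $W^{1,p}$ displacements that vanish outside $K\times I$ for some compact $K\subset A$. The KL displacement with $w=M_1y$ and $v=-\frac12M_2y\cdot y$ is denoted by $\ell_M$, so that $\E\ell_M=M$ and $e_h\ell_M=\imath(M)$. We put $a\odot b=\sym(a\otimes b)$ and $C_M=C(1+|M|^p)$. Cut-off functions are smooth, depend on $y$ only, and take values in $[0,1]$.

The \emph{diagonal argument} is the following fact. If $\limsup_j\limsup_na^i_{n,j}\le0$ for countably many $i$, then there is $j(n)\to\infty$ with $\limsup_na^i_{n,j(n)}\le0$ for all $i$. It needs no subsequence in $n$.

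A family of functions $g$ is \emph{admissible} if, with common positive constants,
\begin{equation}\label{adm1}
c|F|^p\le g(F)\le C(1+|F|^p),\qquad|g(F)-g(G)|\le C(1+|F|+|G|)^{p-1}|F-G|,
\end{equation}
and, when $p=1$,
\begin{equation}\label{adm2}
t^{-1}g(tF)\le(1+\eps)s^{-1}g(sF)+C_\eps(s^{-1}+t^{-1})\qquad\text{for all }\eps,s,t>0 .
\end{equation}
On such a family, pointwise convergence is locally uniform and metrizable. For $0<\tau\le1$ put $g_\tau(F)=\tau^pg(F/\tau)$; these functions again form an admissible family. If $p=1$, \eqref{adm2} shows that $g_0=\lim_{\tau\to0}g_\tau$ exists.

We may assume that the $W_i$ are admissible. Indeed, \eqref{growth} and \eqref{rec} give \eqref{adm2}. Both \eqref{growth} and \eqref{adm2} pass to the quasiconvex envelopes
\[
W_i^{qc}(F)=\inf\Big\{\int_{(0,1)^3}W_i(F+\sym\nabla\phi)\dd x:\phi\in C_c^\infty((0,1)^3,\R^3)\Big\},
\]
which also satisfy \eqref{adm1}, see \cite{Dac}. Now fix $h,\chi,u$ and work on the unscaled plate. Cover most of it by small disjoint cubes centred at Lebesgue points of $\chi$ and of the strain, and add a rescaled, almost optimal $\phi$ in each cube. This gives a uniformly small perturbation of $u$ whose $W_\chi$-energy exceeds the $W^{qc}_\chi$-energy of $u$ by as little as we wish. Hence replacing $W_i$ by $W_i^{qc}$ changes neither $\Gamma$-limits nor \eqref{cell}.

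\subsection{Displacements}
For $y_0\in\R^2$ and $r>0$, the rescaled displacement $u^r(x)=(u'/r,u_3/r^2)(y_0+ry,x_3)$ satisfies
\begin{equation}\label{scal}
e_{h/r}u^r(x)=(e_hu)(y_0+ry,x_3).
\end{equation}
For $h\le1$ we have $|\sym\nabla u|\le|e_hu|$. We combine this with the Poincar\'e--Korn inequality and the corresponding compact embedding (for $p=1$ see \cite[Chapter II]{Tem}). If $Q$ is a square of side $r\ge h$, then for every $u$ there is an infinitesimal rigid displacement $R$ with
\begin{equation}\label{PK}
r^{-1}\|(u-R)'\|_Q+r^{-2}\|(u-R)_3\|_Q\le C\|e_hu\|_Q .
\end{equation}
One can take $R=0$ if $u\in V_0(Q)$. For $p=1$ and a KL displacement whose strain is a measure, the right-hand side is $C|\E u|(Q)$. Moreover, sequences with $h_n\le1$ and $\|u_n\|_Q+\|e_{h_n}u_n\|_Q\le C$ are precompact in $L^p(Q\times I)$.

\begin{lemma}\label{cut}
Let $\zeta$ be a cut-off function, $K=\supp\nabla\zeta$ and $\varrho(x_3)=6(\frac14-x_3^2)$. Put
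\[
T_\zeta\psi=\zeta\psi-x_3\hat\psi\,(\nabla\zeta,0),\qquad\hat\psi=\int_I\varrho\,\psi_3\dd x_3 .
\]
Then $e_hT_\zeta\psi-\zeta e_h\psi$ vanishes outside $K\times I$, and
\[
\|e_hT_\zeta\psi-\zeta e_h\psi\|_K\le C\|\nabla\zeta\|_\infty\big(\|\psi'\|_K+h\|e_h\psi\|_K\big)+C\|\nabla^2\zeta\|_\infty\|\psi_3\|_K .
\]
On KL displacements, $T_\zeta$ acts by $(w,v)\mapsto(\zeta w,\zeta v)$.
\end{lemma}
\begin{proof}
The in-plane block of the difference is $\nabla\zeta\odot(\psi'-x_3\nabla\hat\psi)-x_3\hat\psi\nabla^2\zeta$. Its $(j,3)$ entry, $j=1,2$, is $\partial_j\zeta\,(\psi_3-\hat\psi)/2h$, and its $(3,3)$ entry is zero. We have $\|\psi_3-\hat\psi\|_K\le C\|\partial_3\psi_3\|_K\le Ch^2\|e_h\psi\|_K$. Integration by parts in $x_3$ gives $\partial_j\hat\psi=\int_I\big(2h\varrho\,(e_h\psi)_{j3}+\varrho'\psi_j\big)\dd x_3$. The estimate follows.
\end{proof}

Let $\rho_\delta$ be an even mollifier on $\R^2$ supported in the disc of radius $\delta$. For any displacement $u$, let $S_\delta u$ be the smooth KL displacement with $(w,v)=\rho_\delta*\int_Iu\dd x_3$. If $u$ is KL, then $\E S_\delta u=\rho_\delta*\E u$, and $S_\delta u\to u$ locally in $L^p$.

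\subsection{Variational functionals}\label{s23}
Until the end of Section \ref{s3} we consider sequences $(h_n,W_n)$, where $h_n\to0$ and the $W_n$ are Carath\'eodory integrands with $\{W_n(x,\cdot)\}$ admissible. Put
\[
\J_n(u,A)=\int_{A\times I}W_n(x,e_{h_n}u)\dd x,\qquad m_n(M,A)=\inf_{\psi\in V_0(A)}\J_n(\ell_M+\psi,A).
\]
The functions $m_n(\cdot,A)/|A|$ form an admissible family; the lower bound in \eqref{adm1} is Jensen's inequality on horizontal slices. For finitely many disjoint open sets $A_j\subset A$,
\begin{equation}\label{sub}
m_n(M,A)\le\sum_jm_n(M,A_j)+C_M\Big|A\setminus\bigcup_jA_j\Big| .
\end{equation}

\begin{definition}
The sequence is \emph{regular} on an open set $A$ if $m(M,Q)=\lim_nm_n(M,Q)$ exists for all $M\in X$ and all squares $Q\subset A$. It is \emph{homogeneous on $A$ with density $g$} if in addition $m(M,Q)=|Q|g(M)$.
\end{definition}

By \eqref{adm1} it suffices to check these conditions for countably many $M$. In particular, every sequence has a regular subsequence.

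\begin{lemma}\label{dens}
For a regular sequence there is a Carath\'eodory function $f$, called its \emph{density}, such that $\{f(y,\cdot)\}$ is admissible and
\begin{enumerate}[(a)]
\item $m(M,Q)\le\int_Qf(y,M)\dd y$ for all $M$ and all squares $Q\subset A$;
\item for a.e.\ $y_0$ and all $M$, we have $m(M,Q_j)/|Q_j|\to f(y_0,M)$ whenever the squares $Q_j$ have sides $r_j\to0$ and $\dist(y_0,Q_j)=O(r_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f(y,M)$ be the lower limit of $m(M,Q)/|Q|$ as the square $Q\ni y$ shrinks to $y$. By \eqref{adm1} it is enough to argue for a fixed $M$. Each Lebesgue point of $f(\cdot,M)$ lies in arbitrarily small squares $Q'$ with $m(M,Q')\le\int_{Q'}f(y,M)\dd y+\eps|Q'|$. Vitali's covering theorem and \eqref{sub} give (a).

Thus $\Delta(Q)=\int_Qf(y,M)\dd y-m(M,Q)$ is nonnegative. If $Q\subset Q'$, then $Q'\setminus Q$ is, up to a null set, a finite union of disjoint squares. So (a) and \eqref{sub} give $\Delta(Q)\le\Delta(Q')$. Let $y_0$ be a Lebesgue point, and enclose $y_0$ and $Q_j$ in a square $Q_j'$ of side $O(r_j)$. By the definition of $f$ we have $\Delta(Q_j')=o(r_j^2)$. Hence $\Delta(Q_j)=o(r_j^2)$, which proves (b).
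\end{proof}

We write $u_n\to(u,\lambda)$ in $A$ if $\|u_n-u\|_K\to0$ for all compact $K\subset A$, and the measures $\J_n(u_n,\cdot)$ converge to the Radon measure $\lambda$ in duality with $C_c(A)$. In this case $u$ is KL and $|\E u|^p\le C\lambda$. For $p=1$ the strain is a measure, with Lebesgue decomposition $\E u=\E^au\dd y+\E^su$. For $p>1$ we put $\E^au=\E u$.

\section{Convergence of functionals and proof of Theorem \ref{thm1}}\label{s3}

\subsection{Lower bound}
\begin{lemma}\label{low}
Let the sequence be regular on $A$ with density $f$. If $u_n\to(u,\lambda)$ in $A$, then $\lambda\ge f(y,\E^au)\dd y$.
\end{lemma}
\begin{proof}
Let $l$ be the density of the absolutely continuous part of $\lambda$. Take a point $y_0$ as in Lemma \ref{dens}(b) which is a Lebesgue point of $l$ and an $L^p$-Lebesgue point of $\E^au$, and at which the singular parts of $\lambda$ and $|\E u|$ have density zero. Put $M=\E^au(y_0)$ and let $Q\ni y_0$ be a square of side $r$. By \eqref{PK} there is a rigid $R$ such that $\psi=u-\ell_M-R$ satisfies $r^{-1}\|\psi'\|_Q+r^{-2}\|\psi_3\|_Q=o(|Q|^{1/p})$.

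Let $Q_\kappa$ be concentric with $Q$, of side $(1-\kappa)r$. Take a cut-off $\zeta\in C_c^\infty(Q)$ with $\zeta=1$ on $Q_\kappa$ and $|\nabla^j\zeta|\le C(\kappa r)^{-j}$ for $j=1,2$. Test $m_n(M,Q)$ with $T_\zeta(u_n-\ell_M-R)$. For fixed $\kappa$, Lemma \ref{cut} gives
\[
m(M,Q)\le\lambda(\overline Q)+C\lambda(\overline Q\setminus Q_\kappa)+C_M\kappa|Q|+o(|Q|).
\]
Divide by $|Q|$, let $r\to0$ and then $\kappa\to0$. We obtain $f(y_0,M)\le l(y_0)$.
\end{proof}

\subsection{Construction of the recovery sequence}
\begin{lemma}\label{up}
Let the sequence be regular on a bounded open set $A$, with density $f$. For every $G\in L^p(A,X)$ there are $\psi_n\in V_0(A)$ with $\|\psi_n\|_A\to0$ and
\[
\limsup_n\int_{A\times I}W_n(x,\imath(G)+e_{h_n}\psi_n)\dd x\le\int_Af(y,G)\dd y .
\]
\end{lemma}
\begin{proof}
Choose finitely many disjoint squares $Q_j\subset A$ of side less than $\eps$, and $M_j\in X$, such that $|A\setminus\bigcup Q_j|<\eps$ and $\|G-\sum M_j1_{Q_j}\|_A<\eps$. On $Q_j$ let $\psi_n$ be almost optimal for $m_n(M_j,Q_j)$. Then $\|e_{h_n}\psi_n\|_A\le C$, so \eqref{PK} gives $\|\psi_n\|_A\le C\eps$ for large $n$. By Lemma \ref{dens}(a) and \eqref{adm1}, the asserted inequality holds with an error $C\eps$. The diagonal argument completes the proof.
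\end{proof}

Lemmas \ref{low} and \ref{up} show that the density of a regular sequence is its limit energy density. This proves Theorem \ref{thm1}. By the uniqueness and the Urysohn property of $\Gamma$-limits, a sequence has limit energy density $f$ if and only if all its regular subsequences have density $f$.

\subsection{Auxiliary claims}
For a Lipschitz function $g$ on $X$ put $g^\#(\Lambda)=\sup_M\nabla g(M)\cdot\Lambda$, where $M$ runs over the points of differentiability. This function is convex and positively $1$-homogeneous, so it can be applied to measures. It satisfies
\begin{equation}\label{sharp}
g(M+\Lambda)\le g(M)+g^\#(\Lambda).
\end{equation}

\begin{lemma}\label{hom}
Let $(h_n,W_n)$ be homogeneous on $A\ne\emptyset$ with density $g$.
\begin{enumerate}[(a)]
\item If $\phi$ is a smooth KL displacement which is periodic with a square period cell, then the mean of $g(M+\E\phi)$ is at least $g(M)$.
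\item Let $\tau_n\in(0,1]$ and $\tau_n\to\tau$, where $\tau>0$ if $p>1$. Then $(h_n,(W_n)_{\tau_n})$ is homogeneous on $A$ with density $g_\tau$.
\item If $p=1$ and $u_n\to(u,\lambda)$ in $A$, then $\lambda\ge g(\E^au)\dd y+g^\#(\E^su)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take a square $Q\subset A$, a cut-off $\zeta\in C_c^\infty(Q)$, and $\phi^r$ as in \eqref{scal}. Lemma \ref{up} gives $|Q|g(M)=m(M,Q)\le\int_Qg(M+\E T_\zeta\phi^r)\dd y$. Let $r\to\infty$, so that $\phi^r\to0$ uniformly, and use Lemma \ref{cut}. Then let $\zeta\uparrow1$.

(b) The new Dirichlet minima are $\tau_n^pm_n(M/\tau_n,Q)$. If $\tau>0$, the claim follows from \eqref{adm1}. If $\tau=0$, use \eqref{adm2} to compare them in both directions with $\sigma m_n(M/\sigma,Q)$. Then let $n\to\infty$, $\sigma\to0$ and $\eps\to0$, in this order.

(c) Let $Q\Subset A$ be a square, let $K\subset Q$ be a compact Lebesgue null set, and let $g$ be differentiable at $M$. We claim that
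\begin{equation}\label{sing}
\nabla g(M)\cdot\E u(K)\le\lambda(K).
\end{equation}
This bounds the singular part of $\lambda$ from below by $\nabla g(M)\cdot\E^su$. Taking a supremum over countably many $M$ and using Lemma \ref{low}, we then obtain (c).

Take a cut-off $\zeta\in C_c^\infty(Q)$ equal to $1$ near $K$, and put $z=T_\zeta u$. Then $\E^sz=\zeta\E^su$ and $\E z(Q)=0$. Take a second cut-off $\eta$, equal to $1$ near $K$, whose support $K'$ lies in the interior of $\{\zeta=1\}$. For $0<s<1$ and small $\delta$, test $m_n(M,Q)$ with
\[
sS_\delta z+sT_\eta(u_n-S_\delta z)+\psi_n ,
\]
where $\psi_n\in V_0(Q\setminus K')$ is given by Lemma \ref{up} for $G=M+s\E S_\delta z$. As $n\to\infty$ and then $\delta\to0$, the upper limit of the energy over $Q\setminus K'$ is at most
\[
\int_Qg(M+s\E^az)\dd y+Cs|\E^sz|(Q\setminus K).
\]
Over $K'$ the strain is $\imath(M)+se_{h_n}u_n+s(1-\eta)e_{h_n}(S_\delta z-u_n)$, up to an error which by Lemma \ref{cut} vanishes in $L^1$ in the same limit. By \eqref{adm2}, $W_n(x,sF)\le(1+\eps)sW_n(x,F)+2C_\eps$. So the upper limit of the energy over $K'$ is at most
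\[
(1+\eps)s\lambda(K')+(2C_\eps+C_M)|K'|+C(\lambda+|\E z|)(K'\setminus K).
\]
Letting $K'\downarrow K$ and then $\eps\to0$, we find
\[
|Q|g(M)\le\int_Qg(M+s\E^az)\dd y+Cs|\E^sz|(Q\setminus K)+s\lambda(K).
\]
Subtract $|Q|g(M)$, divide by $s$ and let $s\to0$. Since $\int_Q\E^az\dd y=-\int\zeta\dd\E^su$, this gives
\[
\nabla g(M)\cdot\int\zeta\dd\E^su\le C\int_{Q\setminus K}\zeta\dd|\E^su|+\lambda(K).
\]
Letting $\zeta\to1_K$ proves \eqref{sing}.
\end{proof}

The next lemma provides the seams along which we shall cut. For $p>1$ the integer grid would serve the same purpose.

\begin{lemma}\label{skeleton}
There is a closed $\Z^2$-periodic set $\Sigma\subset\R^2$ such that
\begin{enumerate}[(a)]
\item the connected components of $\R^2\setminus\Sigma$ are bounded;
\item $|\E u|(\Sigma\cap A)=0$ whenever $u$ is a locally integrable KL displacement over an open set $A$ and $\E u$ is a Radon measure. In particular $|\Sigma|=0$.
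\end{enumerate}
\end{lemma}
\begin{proof}
By the Weierstrass theorem there is a real $\Z^2$-periodic trigonometric polynomial $\phi$ with mean $\bar\phi>0$ and $\{\phi>0\}\subset\Z^2+B(0,\frac14)$. Let $\Xi$ be its finite set of nonzero frequencies. Choose nonsingular integer matrices $L_0,L_1,L_2$ such that, for $i\ne j$, no vector of $L_i^T\Xi$ is parallel to a vector of $L_j^T\Xi$. This only requires finitely many nonzero polynomials in the entries not to vanish. For an integer $b\ge4$ put
\[
\phi_k(y)=\phi(b^kL_{k\bmod3}\,y),\qquad U_k=\{\phi_k>0\},\qquad\Sigma=\R^2\setminus\bigcup_{k\ge0}U_k .
\]

(a) The set $U_k$ is covered by ellipses of diameter at most $c_1b^{-k}$ and mutual distance at least $c_2b^{-k}$, where $c_1,c_2>0$ do not depend on $b$. Fix $b>2c_1/c_2$. We show by downward induction on $k$ that the components of $U_k\cup\dots\cup U_l$ have diameter at most $2c_1b^{-k}$. This is clear for $k=l$. By the induction hypothesis and the choice of $b$, a component of $U_{k+1}\cup\dots\cup U_l$ meets at most one ellipse of generation $k$. So the components of $U_k\cup\dots\cup U_l$ have diameter at most $c_1b^{-k}+4c_1b^{-k-1}\le2c_1b^{-k}$. Every path in $\R^2\setminus\Sigma$ is covered by finitely many $U_k$, and (a) follows.

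(b) Write $\E u=\Lambda|\E u|$ with $|\Lambda|=1$. For $\xi\ne0$ let $X_\xi=\{(a\odot\xi,c\,\xi\otimes\xi):a\in\R^2,\ c\in\R\}$. Every $\sigma\in X_\xi^\perp$ has the form $(c\,\xi^\perp\otimes\xi^\perp,a\odot\xi^\perp)$. Hence $\sigma\cdot\E u=\xi^\perp\cdot\nabla q$, with $q=c\,w\cdot\xi^\perp-a\cdot\nabla v\in L^1_{\rm loc}$. For $\zeta\in C_c^\infty(A)$ the Riemann--Lebesgue lemma gives
\begin{equation}\label{RL}
\int\zeta e^{it\xi\cdot y}\,\sigma\cdot\Lambda\dd|\E u|=-\int e^{it\xi\cdot y}q\;\xi^\perp\cdot\nabla\zeta\dd y\longrightarrow0\qquad(t\to\infty).
\end{equation}
By density, the left-hand side tends to zero for all $\zeta\in L^1(|\E u|)$. Let $(\sigma_j)$ be a basis of $X_\xi^\perp$. On $\{\dist(\Lambda,X_\xi)>\eps\}$ we can write $1=\sum_j\zeta_j\,\sigma_j\cdot\Lambda$ with bounded $\zeta_j$. Letting $\eps\to0$, we conclude that $\int_Ke^{it\xi\cdot y}\dd|\E u|\to0$ for every compact $K\subset\{\Lambda\notin X_\xi\}$.

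Let $\Sigma_j$ be the set of points of $\Sigma\cap A$ at which $\Lambda\notin X_\xi$ for all $\xi\in L_j^T\Xi$. If $K\subset\Sigma_j$ is compact and $k\to\infty$ with $k\equiv j\pmod 3$, then
\[
0\ge\int_K\phi_k\dd|\E u|\longrightarrow\bar\phi\,|\E u|(K).
\]
Hence $|\E u|(\Sigma_j)=0$. If $\Lambda=(\Lambda_1,\Lambda_2)\in X_\xi$, both quadratic forms $\Lambda_1,\Lambda_2$ vanish at $\xi^\perp$. For $\Lambda\ne0$ this happens for at most two directions $\xi$. Therefore $\Sigma\cap A=\Sigma_0\cup\Sigma_1\cup\Sigma_2$.
\end{proof}

\begin{corollary}\label{moll}
Let $(h_n,W_n)$ be homogeneous on $A\setminus\Sigma$ with density $g$, and let $u_n\to(u,\lambda)$ in $A$. Then for every nonnegative $\vartheta\in C_c(A)$,
\[
\limsup_{\delta\to0}\int\vartheta\,g(\E S_\delta u)\dd y\le\int\vartheta\dd\lambda .
\]
\end{corollary}
\begin{proof}
For $p>1$ this follows from Lemma \ref{low}, because $\E S_\delta u\to\E u$ in $L^p_{\rm loc}$. For $p=1$, \eqref{sharp} and Jensen's inequality give $g(\E S_\delta u)\le g(\rho_\delta*\E^au)+\rho_\delta*g^\#(\E^su)$. The inequality of Lemma \ref{hom}(c) holds on $A\setminus\Sigma$, and hence on $A$ by Lemma \ref{skeleton}(b).
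\end{proof}

\section{Locality of $\Gamma$-closure}\label{s4}

\subsection{Approximation by periodic mixtures}
\begin{proposition}\label{key}
Let $1\le p<\infty$ and $h_n\to0$. Let $\chi_n$ be $\Z^2$-periodic mixtures such that $(h_n,W_{\chi_n})$ is homogeneous on $\R^2\setminus\Sigma$ with density $g$. Then $f_{h_n,\chi_n}\to g$ pointwise.
\end{proposition}
\begin{proof}
Fix $M$. We have $f_{h_n,\chi_n}(M)\le m_n(M,Y)$. Exhausting $Y\setminus\Sigma$ by squares and using \eqref{sub}, we get $\limsup_nf_{h_n,\chi_n}(M)\le g(M)$.

Let $L=\liminf_nf_{h_n,\chi_n}(M)$; from now on we pass to subsequences freely. Choose $k_n\in\mathbb N$ and $k_n\Z^2$-periodic $\psi_n$ such that $u_n=\ell_M+\psi_n$ satisfies $k_n^{-2}\J_n(u_n,k_nY)\to L$. If $p>1$, we rescale to the unit period by \eqref{scal} and apply Lemma \ref{A2}(b). So in that case we may assume that $|e_{h_n}u_n|^p$ is equi-integrable with respect to normalized Lebesgue measure on $k_nY\times I$.

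\emph{Step 1 (Distribution of the cells).} Let $D=(-2,2)^2$. For $z\in\{0,\dots,k_n-1\}^2$ put
\begin{gather*}
t_{n,z}=1+\J_n(u_n,z+D),\qquad\tau_{n,z}=t_{n,z}^{-1/p},\\
u_{n,z}=\tau_{n,z}\big(u_n(\cdot+(z,0))-R_{n,z}\big),\qquad\lambda_{n,z}=t_{n,z}^{-1}\J_n(u_n,z+\cdot\,),
\end{gather*}
where the rigid displacement $R_{n,z}$ comes from \eqref{PK} on $D$. The $u_{n,z}$ lie in a fixed compact subset of $L^p(D\times I)$, and the $\lambda_{n,z}$ are measures on $D$ of mass at most $1$. So the triples $(\tau_{n,z},u_{n,z},\lambda_{n,z})$ lie in a compact metric space $Z$, with first coordinate in $[0,1]$. The weighted sums of Dirac masses
\[
\pi_n=k_n^{-2}\sum_zt_{n,z}\,\boldsymbol\delta_{(\tau_{n,z},u_{n,z},\lambda_{n,z})}
\]
have bounded mass, because the sets $z+D$ have bounded overlap. We may assume $\pi_n\ws\pi$.

The indices $z$ with $t_{n,z}>T$ form a fraction at most $C/T$ of all indices. If $p>1$, equi-integrability therefore gives $\sup_n\pi_n(\{\tau<T^{-1/p}\})\to0$ as $T\to\infty$. Thus $\pi(\{\tau=0\})=0$ when $p>1$.

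\emph{Step 2 (Averaging).} Let $\vartheta(y)=(1-|y_1|)_+(1-|y_2|)_+$, whose integer translates sum to $1$. For $\delta<\frac12$ define on $Z$
\[
H_\delta(\tau,u,\lambda)=\int\vartheta\,g_\tau(\E S_\delta u)\dd y-\int\vartheta\dd\lambda ,
\]
with the value $0$ if $\tau=0$ and $p>1$. For fixed $\delta$ this function is bounded, and it is continuous at $\pi$-almost every point. Since $\E S_\delta$ annihilates rigid displacements, periodicity and Lemma \ref{hom}(a) give
\[
\int H_\delta\dd\pi_n=\frac1{k_n^2}\int_{k_nY}g(M+\E S_\delta\psi_n)\dd y-\frac{\J_n(u_n,k_nY)}{k_n^2}\ge g(M)-\frac{\J_n(u_n,k_nY)}{k_n^2}.
\]
Consequently
\begin{equation}\label{avg}
g(M)-L\le\int H_\delta\dd\pi\qquad\text{for every }\delta<\tfrac12 .
\end{equation}

\emph{Step 3 (Removing the mollification).} Let $(\tau,u,\lambda)\in\supp\pi$, with $\tau>0$ if $p>1$. This point is a limit of triples with indices $(n,z_n)$. Because $\chi_n$ is $\Z^2$-periodic, $\lambda_{n,z_n}$ is the energy measure of $u_{n,z_n}$ for the integrand $(W_{\chi_n})_{\tau_{n,z_n}}$. By Lemma \ref{hom}(b), these integrands are homogeneous on $D\setminus\Sigma$ with density $g_\tau$. Corollary \ref{moll} yields $\limsup_{\delta\to0}H_\delta(\tau,u,\lambda)\le0$. Also $|\E u|^p\le C\lambda$ and $\lambda(D)\le1$, so $H_\delta(\tau,u,\lambda)\le C$ with $C$ independent of $\delta$ and of the point. Fatou's lemma in \eqref{avg} gives $g(M)\le L$.
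\end{proof}

\begin{proposition}\label{nec}
Let $1\le p<\infty$. If $(h_n,\chi_n)$ has limit energy density $f$ and $\chi_n\ws\mu$, then $f(y_0,\cdot)\in\PP^*_{\mu(y_0,\cdot)}$ for a.e.\ $y_0$.
\end{proposition}
\begin{proof}
Pass to a regular subsequence. Let $y_0$ be as in Lemma \ref{dens}(b), and also a Lebesgue point of $y\mapsto\mu(y,\cdot)\in L^1(I)$. Put $g=f(y_0,\cdot)$ and $\nu=\mu(y_0,\cdot)$. Choose rational $r_j\to0$ and rational points $y_j$ with $|y_j-y_0|\le r_j$.

Consider the mixture $\chi_n(y_j+r_jy,x_3)$, extended arbitrarily to $\R^2\times I$, with thickness $h_n/r_j$. By \eqref{scal}, for any square $Q$ and large $j$ its Dirichlet minimum on $Q$ is $r_j^{-2}m_n(M,y_j+r_jQ)$. As $n\to\infty$ and then $j\to\infty$, this tends to $|Q|g(M)$, and the mixture tends weakly* to $\nu$. Taking $n=n(j)$ large enough, we obtain $\gamma_j\to0$ and mixtures $\tilde\chi_j\ws\nu$ which are homogeneous on $\R^2$ with density $g$.

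The group $\Z^2$ permutes the components of $\R^2\setminus\Sigma$. It acts freely, since they are bounded. Select one component from each orbit, and set $\chi_j^\sharp(y+z,x_3)=\tilde\chi_j(y,x_3)$ for $y$ in a selected component and $z\in\Z^2$. This defines a periodic mixture almost everywhere. On each component it is a fixed integer translate of $\tilde\chi_j$. Hence $\chi_j^\sharp\ws\nu$, so the profiles converge weakly* to $\nu$. For the same reason the new sequence is homogeneous on $\R^2\setminus\Sigma$ with density $g$. Proposition \ref{key} gives $f_{\gamma_j,\chi_j^\sharp}\to g$.
\end{proof}

\begin{lemma}\label{real}
Let $1\le p<\infty$, $g\in\PP^*_\nu$ and $h_n\to0$. There are mixtures $\chi_n\ws\nu$ such that $(h_n,W_{\chi_n})$ is homogeneous on $\R^2$ with density $g$. In particular, the union of all $\PP_\nu^*$ is admissible.
\end{lemma}
\begin{proof}
By the diagonal argument it suffices to treat $g=f_{\gamma,\chi}$, with $\nu$ the profile of $\chi$. Put $\eps_n=h_n/\gamma$ and $\chi_n(x)=\chi(y/\eps_n,x_3)$. By \eqref{scal}, $m_n(M,Q)/|Q|$ is the Dirichlet minimum per unit area for $(\gamma,\chi)$ on $Q/\eps_n$. Extend a test field by zero to a smallest integer square containing $Q/\eps_n$, and then periodically. This gives $\liminf_nm_n(M,Q)\ge|Q|g(M)$. Conversely, cut off a fixed test field from \eqref{cell} in a layer of unit width along the boundary of $Q/\eps_n$. This gives the opposite inequality for the upper limit.
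\end{proof}

\subsection{Prescribing the profile}
Weak convergence of profiles cannot be repaired by changing the mixture on a small set. We first make the convergence strong by slightly corrugating the microstructure.

\begin{proposition}\label{prof}
If $1<p<\infty$, then $\PP_\nu^*=\PP_\nu$.
\end{proposition}
\begin{proof}
Let $f_{\gamma_k,\chi_k}\to g$, where the profiles satisfy $\nu_k\ws\nu$.

\emph{Step 1.} For $0<\delta\le\frac12$ put
\[
\varphi_\delta(x)=x_3+\delta\big(\tfrac14-x_3^2\big)\sin2\pi y_1,\qquad\Phi_\delta(x)=(y,\varphi_\delta(x)),\qquad(\mathcal A_\delta\nu)(t)=\int_Y\nu(\varphi_\delta(y,t))\dd y .
\]
The map $\Phi_\delta$ is a diffeomorphism of $\R^2\times I$ that commutes with integer translations. We claim that for $\gamma\le1$ and every periodic mixture $\chi$,
\begin{equation}\label{corr}
|f_{\gamma,\chi\circ\Phi_\delta}(M)-f_{\gamma,\chi}(M)|\le C_M\delta .
\end{equation}
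Decompose an almost optimal $\psi$ in \eqref{cell} as in Lemma \ref{A2}(a), and replace $(v,q)$ by $(v,q\circ\Phi_\delta)$. The new strain differs from $(\imath(M)+e_\gamma\psi)\circ\Phi_\delta$ by at most $C\delta(|M|+|\nabla^2v|+|\nabla_\gamma q|\circ\Phi_\delta)$, and $\det\nabla\Phi_\delta=1+O(\delta)$. Now \eqref{adm1} gives one half of \eqref{corr}. The other half follows in the same way, using $\Phi_\delta^{-1}$.

\emph{Step 2.} For fixed $\delta$ and $t\in I$, the image of Lebesgue measure on $Y$ under $\varphi_\delta(\cdot,t)$ is absolutely continuous. Hence $\mathcal A_\delta\nu_k\to\mathcal A_\delta\nu$ pointwise, and so in $L^1(I)$. The operators $\mathcal A_\delta$ are uniformly bounded on $L^1(I)$, and approximation by continuous functions shows that $\mathcal A_\delta\nu\to\nu$ in $L^1(I)$ as $\delta\to0$. Choose $\delta_k\to0$ with $\mathcal A_{\delta_k}\nu_k\to\nu$ in $L^1(I)$.

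For $j\in\mathbb N$, replacing $(\gamma_k,\chi_k)$ by $(\gamma_k/j,\chi_k(jy,x_3))$ does not change \eqref{cell}, by \eqref{scal}. As $j\to\infty$, the profile of $\chi_k(jy,\varphi_{\delta_k}(x))$ tends to $\mathcal A_{\delta_k}\nu_k$ in $L^1(I)$. This is clear with a continuous function in place of $\chi_k$, and follows in general by $L^1$ approximation, which is uniform in $j$. Take $j=j(k)$ large and use \eqref{corr}. We may thus assume that $\gamma_k\to0$ and $\nu_k\to\nu$ strongly in $L^1(I)$.

\emph{Step 3.} In each slice $Y\times\{t\}$, remove the excess $(\nu_{k,i}(t)-\nu_i(t))_+$ of each phase $i$, and distribute the removed set among the deficient phases. Making all divisions by lines $y_1=\text{const}$, with the least possible constants, makes this measurable in $t$. We obtain mixtures $\hat\chi_k$ with profile $\nu$, which differ from $\chi_k$ on a vanishing fraction of the cell.

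Along a subsequence of any given subsequence, Lemma \ref{A2}(b) provides almost optimal fields for $f_{\gamma_k,\chi_k}(M)$ whose strains are $p$-equi-integrable with respect to normalized measure. Their mean energies change by $o(1)$ when $\chi_k$ is replaced by $\hat\chi_k$. The same holds with the two mixtures interchanged. Hence $f_{\gamma_k,\hat\chi_k}\to g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
For an admissible integrand $f(y,M)$ put
\[
m[f](M,A)=\inf\Big\{\int_Af(y,M+\E\phi)\dd y:\phi\in V_0(A)\text{ is KL}\Big\}.
\]
By density, the infimum may be taken over smooth $\phi$, or over all $(w,v)\in W_0^{1,p}\times W_0^{2,p}$.

\begin{lemma}\label{cont}
Let $1<p<\infty$ and let $Q$ be a square.
\begin{enumerate}[(a)]
\item If a sequence is regular on $Q$ with density $f$, then $m(M,Q)=m[f](M,Q)$.
\item If $\{f^j(y,\cdot)\}$ is admissible and $f^j(\cdot,M)\to f(\cdot,M)$ in $L^1(Q)$ for all $M$, then $m[f^j](M,Q)\to m[f](M,Q)$.
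\end{enumerate}
\end{lemma}
\begin{proof}
(a) Lemma \ref{up} gives $m\le m[f]$. Almost optimal fields for $m_n$, extended by zero, converge along a subsequence to a KL displacement which vanishes outside $Q\times I$ and has strain in $L^p(\R^2)$. It belongs to $W_0^{1,p}\times W_0^{2,p}$, and Lemma \ref{low} gives $m\ge m[f]$.

(b) By \eqref{adm1}, $\int_Q|f^j(y,G_j)-f(y,G_j)|\dd y\to0$ whenever $|G_j|^p$ is equi-integrable. For the upper bound, apply this to a fixed test field. For the lower bound, apply it to almost optimal fields for $m[f^j]$. By Korn's inequality and Lemma \ref{A1}(a), their strains may be taken $p$-equi-integrable along a subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\fbox{(i) $\Rightarrow$ (ii)} This follows from Propositions \ref{nec} and \ref{prof}.

\noindent\fbox{(ii) $\Rightarrow$ (i)} The map $y\mapsto(f(y,\cdot),\mu(y,\cdot))$ is measurable with values in a separable metric space, where the second factor carries the $L^1(I)$ norm. Approximate it in measure by maps $(f^j,\mu^j)$ that are constant on the squares of a grid, and whose values are pairs $(g,\nu)$ with $g\in\PP_\nu$. Fill each square with the sequence from Lemma \ref{real}. This gives mixtures $\chi^j_n$ with $\chi_n^j\ws\mu^j$ as $n\to\infty$, all of whose regular subsequences have density $f^j$.

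By Lemma \ref{cont}(a), their Dirichlet minima converge to $m[f^j]$ along the whole sequence. By Lemma \ref{cont}(b), $m[f^j]\to m[f]$. The diagonal argument yields a regular sequence $\chi_n=\chi_n^{j(n)}\ws\mu$ with $m=m[f]$.

It remains to identify its density. Let $y_0$ be a Lebesgue point of $f(\cdot,M)$ for all $M$, with $g=f(y_0,\cdot)\in\PP_{\mu(y_0,\cdot)}$, and let squares $Q\ni y_0$ shrink to $y_0$. Rescaling and Lemma \ref{cont}(b) give $m[f](M,Q)/|Q|\to m[g](M,Y)$. By Lemmas \ref{real} and \ref{hom}(a), $m[g](M,Y)=g(M)$. So the density is $f$.
\end{proof}

\section{Bulk composites and linear growth}\label{s5}

\subsection{Two further models}
The arguments above apply to bulk composites with the following substitutions. Squares become cubes, and $x_3,h,\gamma$ disappear. Every displacement counts as KL, with $\E u=\nabla u$ and $\ell_M=My$. Rigid displacements become constants, and \eqref{PK} becomes Poincar\'e's inequality. We put $u^r=u(y_0+r\,\cdot)/r$, $T_\zeta\psi=\zeta\psi$ and $S_\delta u=\rho_\delta*u$.

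In Lemma \ref{skeleton} take $X_\xi=\{a\otimes\xi:a\in\R^m\}$. Then $\sigma\perp X_\xi$ means $\sigma\xi=0$, and the middle term of \eqref{RL} becomes $-\int e^{it\xi\cdot y}u\cdot\sigma\nabla\zeta\dd y$. A nonzero matrix lies in $X_\xi$ for at most one direction $\xi$, and the matrices $L_j$ exist because $d\ge2$. In Lemma \ref{real} take any $\eps_n\to0$. In Proposition \ref{prof} only Step 3 is needed. Lemma \ref{A1}(a) replaces Lemma \ref{A2}(b). This proves Theorem \ref{thm4}(a).

We also use the \emph{limit model}, in which only KL displacements are allowed and the energies are $\int_Af_n(y,\E u)\dd y$. Since $T_\zeta$ and $S_\delta$ preserve the KL class, Sections \ref{s23} and \ref{s3} apply to it unchanged, with $m_n=m[f_n]$. In the bulk, the limit model is the model itself.

From now on $p=1$. Proposition \ref{nec} and the lower semicontinuity of $\Gamma$-limits prove Theorem \ref{thm3}(a) and the necessity in Theorem \ref{thm4}(b). Lemma \ref{real} proves Theorem \ref{thm3}(b) for data independent of $y$.

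\subsection{Sufficiency for $p=1$}
Fix a component $B$ of the complement of $\Sigma$, so that $\partial B\subset\Sigma$. Fix also a cube $D$ (a square in the case of plates) containing $\overline B$ and the closed unit ball.

\begin{lemma}\label{comp}
In the limit model, let $(f_j)$ and $(f_j')$ both be homogeneous on $D\setminus\Sigma$ with density $g$, and let $f_j=f_j'$ outside $B$. Let $\eps>0$. If $j$ is large enough, then for every KL displacement $u$ of class $W^{1,1}$ over $D$ there is a KL displacement $\tilde u\in u+V_0(D)$ with
\[
\int_Df_j(y,\E\tilde u)\dd y\le(1+\eps)\int_Df_j'(y,\E u)\dd y+\eps|D| .
\]
\end{lemma}
\begin{proof}
Suppose that there are counterexamples $u_j$ along a subsequence, and put $\tau_j=(1+\int_Df_j'(y,\E u_j)\dd y)^{-1}$. Replace $f_j,f_j',u_j$ by $(f_j)_{\tau_j},(f_j')_{\tau_j},\tau_j(u_j-R_j)$, with $R_j$ from \eqref{PK}. Let $\lambda_j=f_j'(y,\E u_j)\dd y$, so that $\lambda_j(D)+\tau_j=1$. Since $|D|\ge1$, we have
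\begin{equation}\label{contra}
\int_Df_j(y,\E\tilde u)\dd y>\lambda_j(D)+\eps\qquad\text{for all KL }\tilde u\in u_j+V_0(D).
\end{equation}
We may assume that $\tau_j\to\tau$ and that $u_j\to(u,\lambda)$ in $D$ for the integrands $f_j'$. By Lemma \ref{hom}(b), both sequences are now homogeneous on $D\setminus\Sigma$ with density $g_\tau$.

Given $\kappa>0$, choose a cube $D'$ with $\overline B\subset D'\Subset D$ and $\lambda(D\setminus D')+|D\setminus D'|<\kappa$. Take a cut-off $\zeta\in C_c^\infty(D)$ equal to $1$ on $D'$. Put
\[
\tilde u_j=u_j+T_\zeta(S_\delta u-u_j)+\psi_j ,
\]
where $\psi_j\in V_0(D'\setminus\Sigma)$ is given by Lemma \ref{up} for $(f_j)$ and $G=\E S_\delta u$. Let $j\to\infty$ and then $\delta\to0$. Outside $\supp\zeta$, the $f_j$-energy of $\tilde u_j$ equals $\lambda_j$. On $\supp\zeta\setminus D'$ its upper limit is at most $C\kappa$, by Lemma \ref{cut} and $|\E u|\le C\lambda$. On $D'$, Corollary \ref{moll} bounds its upper limit by
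\[
\limsup_{\delta\to0}\int\zeta\,g_\tau(\E S_\delta u)\dd y\le\lambda(D')+\kappa\le\liminf_j\lambda_j(D')+\kappa .
\]
For small $\kappa$ this contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm3}(b) and \ref{thm4}(b)]
Assume (ii*) and (iii), or their bulk versions.

\emph{Step 1 (Reduction).} In the limit model the constant sequence $f$ is regular, with a density $\tilde f\le f$. Lemma \ref{up} and (iii) give $\int_\omega f(y,M)\dd y\le\int_\omega\tilde f(y,M)\dd y$, so $\tilde f=f$. It now suffices to find mixtures $\chi_n\ws\mu$ such that, for all $M$ and all cubes $Q\Subset Q'\Subset\omega$,
\begin{equation}\label{goal}
m[f](M,Q')-C_M|Q'\setminus Q|\le\liminf_nm_n(M,Q)\le\limsup_nm_n(M,Q)\le\int_Qf(y,M)\dd y .
\end{equation}
Indeed, shrinking both cubes to a point with $|Q'|/|Q|\to1$ shows that every regular subsequence has density $f$.

\emph{Step 2 (Local replacement).} For a.e.\ $y_0$, take $y_j,r_j$ as in the proof of Proposition \ref{nec}. By Step 1 and Lemma \ref{dens}(b), the sequence $f_j=f(y_j+r_j\,\cdot,\cdot)$ is homogeneous on $D$ with density $g=f(y_0,\cdot)$. Let $f_j'=f_j$ outside $B$. In $B$ put $f_j'=g$ for plates, and $f_j'=W_{\chi_j}$ in the bulk, where $\chi_j$ is given by Lemma \ref{real} for $(g,\mu(y_0))$. Lemma \ref{comp} applies in both cases; for plates we use Lemma \ref{hom}(a) here.

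Fix $\eps>0$. For large $j$, the means over $y_j+r_jB$ of $\sup_{|M|\le1/\eps}|f(y,M)-g(M)|$ and of $|\mu(y)-\mu(y_0)|$ are below $\eps$. (For plates, the latter is the norm in $L^1(I)$.) In the bulk we also have, for large $j$, that the mean of $\chi_j$ over $B$ is within $\eps$ of $\mu(y_0)$, and by \eqref{sub} that $m[W_{\chi_j}](M,B)\le|B|(g(M)+\eps)$ for $|M|\le1/\eps$. We use only such $j$.

\emph{Step 3 (Iteration).} Start with $F^0=f$ and $O_0=\omega$, and suppose that $F^{k-1}=f$ on the open set $O_{k-1}$. Consider the cubes $y_j+r_jD\Subset O_{k-1}$ of Step 2 which have diameter less than $\eps_k=2^{-k}\eps$ and satisfy the conclusion of Lemma \ref{comp} with $\eps_k$. They form a Vitali cover of almost all of $O_{k-1}$. Choose finitely many of them, with disjoint closures, that cover at least half of its measure. Perform the replacement in each of the corresponding sets $y_j+r_jB$ to obtain $F^k$. Remove the closures of these sets from $O_{k-1}$ to obtain $O_k$. Then $|O_k|\to0$ geometrically.

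Let $Q\Subset Q'\Subset\omega$ and $\eps<\dist(Q,\partial Q')$. Put $Q_k=Q$, and let $Q_{l-1}$ be the union of $Q_l$ and the cubes of stage $l$ that meet it. Then $Q_0\subset Q'$. Lemma \ref{comp} and \eqref{sub} give
\[
m[F^{l-1}](M,Q_{l-1})\le(1+\eps_l)\big(m[F^l](M,Q_l)+C_M|Q_{l-1}\setminus Q_l|\big)+\eps_l|Q'| .
\]
Therefore, for every $k$,
\begin{equation}\label{iter}
m[f](M,Q')\le e^\eps\big(m[F^k](M,Q)+C_M|Q'\setminus Q|+\eps|Q'|\big).
\end{equation}

\emph{Step 4 (Bulk).} As $k\to\infty$, $F^k$ converges a.e.\ to $W_{\chi^\eps}$ for a mixture $\chi^\eps$. Dominated convergence for each test field gives $\limsup_km[F^k]\le m[W_{\chi^\eps}]$. So \eqref{iter} holds with $W_{\chi^\eps}$ in place of $F^k$. As $\eps\to0$, this gives the first inequality in \eqref{goal}. The replaced sets have diameter less than $\eps$ and cover almost all of $\omega$. Hence the conditions of Step 2 and \eqref{sub} give $\chi^\eps\ws\mu$ and the last inequality in \eqref{goal}.

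\emph{Step 5 (Plates with $W_i\le W_N$).} Let $g_N$ be the density \eqref{cell} of the pure phase $N$. By the proof of Lemma \ref{real} it does not depend on $\gamma$, so $g_N\ge f$. Stop at a stage $k$ with $|O_k|<\eps$, and replace $f$ by $g_N$ on $O_k$. The resulting integrand $f^\eps\ge F^k$ is independent of $y$ on each of finitely many disjoint open sets $A_i$. By Lemma \ref{skeleton}, $\omega\setminus\bigcup A_i$ is null for every measure $|\E u|$.

Fill each $A_i$ with the sequence from Lemma \ref{real}. We obtain mixtures $\chi_n^\eps\ws\mu^\eps$, with Dirichlet minima $m_n^\eps$. By Step 2, $\mu^\eps\to\mu$ and $f^\eps(\cdot,M)\to f(\cdot,M)$ in $L^1$. By \eqref{sub}, $\limsup_nm_n^\eps(M,Q)\le\int_Qf^\eps(y,M)\dd y$. We claim that for $Q\Subset Q''\Subset Q'$,
\begin{equation}\label{last}
m[f^\eps](M,Q'')\le\liminf_nm_n^\eps(M,Q)+C_M|Q''\setminus Q| .
\end{equation}
Extend almost optimal displacements by $\ell_M$, and assume that $u_n\to(u,\lambda)$ in $\omega$ along a subsequence realizing the lower limit. Then $\lambda(Q'')$ is at most the right-hand side of \eqref{last}. Test $m[f^\eps](M,Q'')$ with $S_\delta(u-\ell_M)$. For cut-offs $\vartheta_i\in C_c^\infty(A_i\cap Q'')$, Corollary \ref{moll} gives
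\[
m[f^\eps](M,Q'')\le\lambda(Q'')+C\int_{\overline{Q''}}\Big(1-\sum_i\vartheta_i\Big)(\mathrm dy+\mathrm d|\E u|).
\]
The last term vanishes as $\vartheta_i\uparrow1_{A_i\cap Q''}$, which proves \eqref{last}. Combine it with \eqref{iter} for the pair $Q''\Subset Q'$. The diagonal argument then gives $\eps(n)\to0$ such that $\chi_n^{\eps(n)}\ws\mu$ and \eqref{goal} holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}(c)}
Take $\omega=Y$, $W_1=|F|$ and $W_2=2|F|$. By Jensen's inequality on slices, the sets $\PP_\nu$ of the two pure phases are $\{g\}$ and $\{2g\}$, where $g(M)=\int_I|M_1+x_3M_2|\dd x_3$. We use displacements $u_n=(q_n(y_1),0,0)$, where the $q_n$ are nondecreasing Lipschitz maps of $[0,1]$ onto itself that converge uniformly to the identity. Their limit $u$ has $g(\E u)=1$.

Let $K\subset(0,1)$ be compact and nowhere dense, with $|K|>0$. Let $\mu$ be the second phase where $y_1\in K$ and the first phase elsewhere. Then $f=(1+1_K(y_1))g$ satisfies (ii). We can choose $q_n'=0$ on $K$, so that $\int f(y,\E u_n)\dd y=1<1+|K|=\int f(y,\E u)\dd y$. Thus (iii) fails, and so does (i).

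Next, put the first phase where $y_1\in n^{-1}\Z+(0,n^{-2})$ and the second phase elsewhere. The limit $\mu$ is the pure second phase. Choose $q_n'=n$ on these strips and $q_n'=0$ elsewhere, so that $u_n$ has energy $1$. The limit energy density of any regular subsequence therefore satisfies $\int f(y,\E u)\dd y\le1$, whereas (ii) would require $f=2g$. \qed

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

The following lemma is known. Part (a) is from \cite{FMP}, and part (b) is from \cite{BF,BZ}. Both are recorded in this form, including the case $j=2$, in the appendix of \cite{BV}.

\begin{lemma}\label{A1}
Let $1<p<\infty$ and let $Q$ be a cube.
\begin{enumerate}[(a)]
\item Let $j\in\{1,2\}$ and $z_n\rightharpoonup z$ in $W^{j,p}(Q)$. Along a subsequence there are $\tilde z_n\rightharpoonup z$ in $W^{j,p}(Q)$ such that $|\{\tilde z_n\ne z_n\}|\to0$ and $|\nabla^j\tilde z_n|^p$ is equi-integrable.
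\item Let $Q\subset\R^2$, $h_n\to0$ and $z_n\rightharpoonup z$ in $W^{1,p}(Q\times I,\R^3)$, with $\nabla_{h_n}z_n$ bounded in $L^p$. Then the same conclusion holds in $W^{1,p}(Q\times I,\R^3)$, with $|\nabla_{h_n}\tilde z_n|^p$ equi-integrable.
\end{enumerate}
\end{lemma}

We may replace $\tilde z_n$ by $z+\zeta_n(\tilde z_n-z)$, where the cut-offs $\zeta_n\in C_c^\infty(Q)$ equal $1$ on sets that exhaust $Q$ slowly enough. Hence periodic or zero lateral boundary conditions can be preserved. Replacing strains by $p$-equi-integrable ones, which differ from them on sets of vanishing measure, raises a nonnegative energy with $p$-growth by at most $o(1)$. So almost optimal fields remain almost optimal.

The first part of the next lemma is a periodic version of Griso's decomposition \cite{Gri}.

\begin{lemma}\label{A2}
Let $1<p<\infty$.
\begin{enumerate}[(a)]
\item Let $\psi$ be a $k\Z^2$-periodic displacement and $0<h\le k$. Then $\psi=(-x_3\nabla v,v)+(q_1,q_2,hq_3)$, where $v=v(y)$ and $q$ are $k\Z^2$-periodic and
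\[
\|\nabla^2v\|_{kY}+\|\nabla_hq\|_{kY}\le C(p)\|e_h\psi\|_{kY}.
\]
\item Let $h_n\to0$ and let $\psi_n$ be $\Z^2$-periodic with $\|e_{h_n}\psi_n\|_Y\le C$. Along a subsequence there are $\Z^2$-periodic $\tilde\psi_n$ such that, on $Y\times I$, $|e_{h_n}\tilde\psi_n|^p$ is equi-integrable and $|\{e_{h_n}\tilde\psi_n\ne e_{h_n}\psi_n\}|\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{scal} we may assume that $h=1$ and that $k\ge1$ is real. Put $v=\rho_1*\int_I\psi_3\dd x_3$; this determines $q$. The linear map $\psi\mapsto(\nabla^2v,\partial_3q,\nabla q_3,\sym\nabla q)$ is bounded from $W^{1,p}(B(y,2)\times I)$ to $L^p(B(y,1)\times I)$. It vanishes on rigid displacements, because $\rho_1$ is even. By Korn's inequality the norm of its value is therefore at most $C\|\sym\nabla\psi\|_{B(y,2)}$. Raise this to the power $p$ and integrate over $y\in kY$. The remaining derivatives of $q$ are controlled by the periodic two-dimensional Korn inequality on each slice, whose constant does not depend on the period.

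(b) Decompose $\psi_n$ as in (a), and subtract the means of $v_n$ and $q_n$. Apply Lemma \ref{A1}(a) to $v_n$ with $j=2$, and Lemma \ref{A1}(b) to $q_n$.
\end{proof}

\end{document}
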